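\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\begin{document}

\title{A short proof of the landing theorem for modular matings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bullett and Lomonaco proved that every repelling cycle of a modular mating $\F_a$ is the landing set of one or two cycles of periodic geodesics, and of exactly one in the case of a fixed point. We give a short proof. A periodic landing geodesic is found directly, by applying the pigeonhole principle to a finite family of components of the regular set near the cycle. The only estimate needed is Koebe's one-quarter theorem. We also recover the Yoccoz inequality for $\F_a$, with the same constants and without the theory of Sturmian sequences.
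\end{abstract}

\section{Introduction}\label{intro}

The equation
$$\left(\frac{az+1}{z+1}\right)^2+\left(\frac{az+1}{z+1}\right)\left(\frac{aw-1}{w-1}\right)
+\left(\frac{aw-1}{w-1}\right)^2=3$$
defines a family of $(2:2)$ holomorphic correspondences $\F_a:z\to w$ on $\widehat\C$, first studied by Bullett and Penrose \cite{BP}. When $a$ belongs to the \textit{connectedness locus} $\mathcal C_\Gamma$, the sphere is the disjoint union of a connected \textit{limit set} $\Lambda=\Lambda_-\cup\Lambda_+$ and a simply connected \textit{regular set} $\Omega$. On a pinched neighbourhood of $\Lambda_-$ the correspondence restricts to a $2$-to-$1$ map $f_a$. On $\Omega$, as Bullett and Lomonaco showed in \cite{BL1}, it is conformally conjugate to the generators
$$\alpha(\tau)=\tau+1,\qquad \beta(\tau)=\frac{\tau}{\tau+1}$$
of $\Gamma=PSL(2,\Z)$, acting on the upper half-plane $\H$.

A hyperbolic geodesic of $\Omega$ is \textit{periodic} if it corresponds to the axis of a product of copies of $\alpha$ and $\beta$. The axes of the cyclic permutations of that product make up its \textit{cycle}. These geodesics take the place of the periodic external rays of a polynomial. The central result of \cite{BL2} is the following counterpart of Douady's landing theorem.

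\begin{thm}\label{landing}
Let $a\in\mathcal C_\Gamma$.

(i) Exactly one cycle of periodic geodesics lands at each repelling fixed point of $f_a$.

(ii) On each repelling cycle of $f_a$ of period $m>1$ there land at least one and at most two cycles of periodic geodesics. Every point of the repelling cycle is the landing point of a geodesic from each of them.
\end{thm}

At a repelling fixed point, $f_a$ advances each of the $q$ landing geodesics by the same number $p$ of places anticlockwise, where $0<p<q$. The fraction $p/q$ is the \textit{combinatorial rotation number}. It controls the multiplier through the Yoccoz inequality of \cite{BL2}:

\begin{thm}\label{Yoccoz}
Let $a\in\mathcal C_\Gamma$, and suppose that $f_a$ has a repelling fixed point with multiplier $\zeta$ and combinatorial rotation number $p/q$. Put
$$p'=\min(p,q-p),\qquad r_{p/q}=\frac{2p'\log(\lceil q/p'\rceil+1)}{q^2}.$$
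Then $\log\zeta$, taken with imaginary part in $(0,2\pi)$, belongs to the disc of radius $r_{p/q}$ in the right half-plane which touches the imaginary axis at $2\pi ip/q$.
\end{thm}

We prove Theorem \ref{landing} in Section \ref{landing_proof} and Theorem \ref{Yoccoz} in Section \ref{Yoccoz_proof}. No result of \cite{BL2} is used. From \cite{BL1} we take only the construction of $f_a$ and the conjugacy on $\Omega$, both of which are needed to state the theorems.

The idea is as follows. Let $D$ be a small disc around a repelling periodic point, and let $g:D\to D$ be the contracting inverse branch of the return map. Fix a point of $D\cap\Omega$ and one large integer $N$, and mark the components of $D\cap\Omega$ which contain an $N$th preimage of this point. There are at most $2^N$ of them, and $g$ sends each into a marked component. So $g^k$ sends some component into itself, for some $k\ge1$. On that component $g^k$ is a single element of $\Gamma$, and the axis of this element is the geodesic we want.

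In \cite{BL2} a landing geodesic is first constructed as a limit of geodesics not known to be periodic, and its periodicity is proved afterwards. By avoiding the limit we avoid the apparatus that supports it: see Table \ref{compare}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{1.9cm}|p{5.3cm}|p{3.5cm}|}
\hline
{\it Task} & {\it In \cite{BL2}} & {\it Here}\\
\hline\hline
Existence & Green's function and its distortion, bi-infinite coding, extension of the linearisation, limits of geodesics & Pigeonhole principle (Step 1)\\
\hline
Periodicity & Closedness of the set of landing geodesics, and a finiteness theorem & Automatic\\
\hline
Avoiding the cusps & Extension of the inverse B\"ottcher map to the cusps, bounds on itineraries & Koebe's theorem (Step 2)\\
\hline
Counting & Classification of Sturmian orbits, appeal to the theory for polynomials & Lengths of arcs (Steps 3 and 4)\\
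\hline
Multiplier of a word & Sturmian blocks, Minkowski's map, derivatives along orbits & Comparison of matrix entries (Lemma \ref{mult})\\
\hline
\end{tabular}
\caption{\it Ingredients of the two proofs}\label{compare}
\end{table}

\noindent\textbf{Earlier work.}
For polynomials and rational maps, landing at repelling periodic points is due to Douady (see \cite{H}), Eremenko and Levin \cite{EL}, and Petersen \cite{Pe}. Looking for a periodic component near the repelling point is the classical strategy; our contribution is the short way of finding one in Step 1. Two earlier arguments are particularly close to it. Benini and Lyubich \cite{BLyu}, whose method is the one adapted in \cite{BL2}, observed that sets of bounded hyperbolic size near the Julia set cannot cross the margin between $g(D)$ and $\partial D$, and we use this observation. The iterated preimages of our base point are the vertices of a \textit{geometric coding tree}, and Przytycki \cite[Theorem D]{Pr} proved a general theorem giving a periodic branch of such a tree which converges to a repelling periodic point. The conclusion of Step 1 is of that type, but we do not use his theorem. A pigeonhole argument on a different finite set, consisting of homotopy classes of curves, appears in work of Schleicher and Zimmer \cite{SZ} and Mihaljevi\'c-Brandt \cite{MB} on geometrically finite entire maps.

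The estimate in Step 2 is a crude form of Pommerenke's inequality \cite{Po}. Steps 3 and 4 condense the orbit portrait arguments of Milnor \cite[Section 2]{M}, using a comparison of the shortest arcs in different cycles as in Kiwi \cite{K}. The length--area argument in Section \ref{Yoccoz_proof} is that of Yoccoz \cite{H}, and is also the one used in \cite{BL2}. All of these are proved in full below.

\section{Preliminaries: the map $f_a$}\label{prelim}

We fix $a\in\mathcal C_\Gamma$ and write $\F=\F_a$, $f=f_a$. In \cite[Section 3]{BL1} the limit set is defined by means of a M\"obius involution $J$, a Jordan domain $\Delta$ (there called $\Delta_J$) with $J(\Delta)=\widehat\C\setminus\overline\Delta$, and a point $P\in\partial\Delta$. We need the following facts from that section (see in particular Proposition 3.4 and its proof).
\begin{itemize}
\item $\F^{-1}(\Delta)\subset\Delta$ and $\F^{-1}(\overline\Delta)\subset\Delta\cup\{P\}$.
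\item The restriction $f:\F^{-1}(\overline\Delta)\to\overline\Delta$ of $\F$ is a single-valued continuous $2$-to-$1$ map, holomorphic on the interior of its domain. It has $P$ as a parabolic fixed point.
\item $\Lambda_-=\bigcap_{n\ge0}f^{-n}(\overline\Delta)$ and $\Lambda_+=J(\Lambda_-)$. The complement $\Omega$ of their union is invariant under $\F$, $\F^{-1}$ and $J$.
\end{itemize}
In particular $\Lambda_+\cap\Delta=\emptyset$ and $\Omega\not\subset\Delta$. A repelling cycle of $f$ avoids $P$, so it lies in $\Delta\cap\Lambda_-$. It also avoids the interior of $\Lambda_-$, where the iterates of $f$ form a normal family. Thus \textit{every repelling cycle lies in $\Delta\cap\partial\Omega$}.

From now on we use a M\"obius coordinate in which $P=\infty$, so that $\Omega$ and $\Delta$ are subsets of $\C$.

\section{The B\"ottcher map}\label{Boettcher}

Theorem A of \cite{BL1} provides a conformal isomorphism $\psi:\H\to\Omega$, the inverse of the \textit{B\"ottcher map}, such that $\F(\psi(\tau))=\{\psi(\alpha\tau),\psi(\beta\tau)\}$. Put
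$$A=\alpha^{-1},\qquad B=\beta^{-1}.$$
By a \textit{word} we mean a finite string $w$ of the letters $A$ and $B$, acting on $\H$ by composition, and we write $|w|$ for its length. Since $f^{-1}=\F^{-1}$ on $\Delta$,
\begin{equation}\label{preimages}
f^{-n}(\psi(\tau))=\{\psi(w\tau):|w|=n\}\subset\Delta\qquad\text{whenever }\psi(\tau)\in\Delta .
\end{equation}
Let $d$ denote distance in the hyperbolic metric $|d\tau|/\operatorname{Im}\tau$.

\begin{lemma}\label{Koebe}
For all $\xi\in\C\setminus\Omega$ and $\tau,\tau'\in\H$,
$$|\psi(\tau')-\xi|\le e^{2d(\tau,\tau')}\,|\psi(\tau)-\xi|.$$
\end{lemma}

\begin{proof}
Koebe's one-quarter theorem gives $|\psi(\tau)-\xi|\ge\frac12|\psi'(\tau)|\operatorname{Im}\tau$. Hence $\log|\psi-\xi|$ is $2$-Lipschitz with respect to $d$.
\end{proof}

\begin{defn}
An element $U\in\Gamma$ \emph{converges to} $\xi\in\C\setminus\Omega$ if $\psi(U^n\tau)\to\xi$ as $n\to+\infty$, for some $\tau\in\H$.
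\end{defn}

As $U$ is an isometry, Lemma \ref{Koebe} shows that the convergence then holds for all $\tau$, uniformly on compact subsets of $\H$.

\section{Geodesics}\label{geod}

The letters $A$ and $B$ map $(-\infty,0)$ increasingly onto $(-\infty,-1)$ and $(-1,0)$ respectively. So distinct words are distinct elements of $\Gamma$. A word $U$ containing both letters maps $[-\infty,0]$ into $(-\infty,0)$, and is therefore hyperbolic, with attracting fixed point $x(U)\in(-\infty,0)$. In the same way $U^{-1}$ has its attracting fixed point in $(0,\infty)$. Let $\gamma(U)$ be the axis of $U$. The periodic geodesics are exactly the curves $\psi(\gamma(U))$, since the powers of $A$ and of $B$ are parabolic. A \textit{tail} of $\psi(\gamma(U))$ is the image of a half of $\gamma(U)$ ending at $x(U)$.

The \textit{angle} $\theta(U)\in(0,1)$ is the number with binary expansion $UUU\ldots$, where $A$ is read as $0$ and $B$ as $1$. For every initial segment $w$ of $UUU\ldots$ the point $x(U)$ lies in $w((-\infty,0))$. Hence $\theta(U)<\theta(U')$ implies $x(U)<x(U')$. Words with the same angle are powers of a common word, and have the same axis. Thus periodic geodesics are labelled by their angles, and the angles are in the same order as the end points.

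If $U=sV$, where $s$ is a letter, then the next geodesic in the cycle is given by the word $Vs=s^{-1}Us$, and
\begin{equation}\label{shift}
\gamma(Vs)=s^{-1}\gamma(U),\qquad x(Vs)=s^{-1}x(U),\qquad \theta(Vs)=2\theta(U)\bmod 1.
\end{equation}

\begin{lemma}\label{tails}
Let $\hat z$ be a repelling periodic point of $f$, and let $U=sV$ be a word containing both letters.

(i) The geodesic $\psi(\gamma(U))$ lands at $\hat z$ if and only if $U$ converges to $\hat z$. It then lands there along its tails, and not at its other end.

(ii) In this case $\psi(\gamma(Vs))$ lands at $f(\hat z)$, and $f$ maps a tail of $\psi(\gamma(U))$ onto a tail of $\psi(\gamma(Vs))$.
\end{lemma}

\begin{proof}
(i) A half of $\gamma(U)$ ending at $x(U)$ is the union of the images of one compact segment under $U^n$, $n\ge0$. So the tails land at $\hat z$ exactly when $U$ converges to $\hat z$. Similarly, if the other end landed at $\hat z$, then $U^{-1}$ would converge to $\hat z$. For every $\tau$ we would have $\psi(U^{-n}\tau)\in\Delta$ for large $n$, and so $\psi(\tau)\in\Delta$ by (\ref{preimages}). But $\Omega\not\subset\Delta$.

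(ii) Take $\tau$ with $\psi(\tau)\in\Delta$. By (\ref{preimages}),
$$\psi((Vs)^nV\tau)=f(\psi(U^{n+1}\tau))\to f(\hat z),$$
so $Vs$ converges to $f(\hat z)$. By (i), $\psi(\gamma(Vs))$ lands at $f(\hat z)$, and thus has a tail in $\Delta$. For $\psi(\tau')$ on this tail, (\ref{preimages}) gives $f(\psi(s\tau'))=\psi(\tau')$.
\end{proof}

\section{The proof of Theorem \ref{landing}}\label{landing_proof}

Let $\hat z$ be a repelling periodic point of period $m\ge1$ and multiplier $\zeta$. The first two steps produce a landing geodesic, and the last two count the cycles.

\medskip
\noindent{\it Step 1: some word converges to $\hat z$}
\medskip

Let $g$ be the local inverse of $f^m$ fixing $\hat z$. Choose an open round disc $D\subset\Delta$ centred at $\hat z$ which $g$ maps into a smaller closed concentric disc $D'$. As $\hat z\in\partial\Omega$, there is $\tau_0$ with $\psi(\tau_0)\in D$. Put
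$$z_w=\psi(w\tau_0),\qquad R=\max_{|v|=m}d(\tau_0,v\tau_0).$$
For all sufficiently long words $w$ we have:
\begin{equation}\label{margin}
\text{if $z_w\in D'$ and $d(\tau,w\tau_0)\le R$, then $\psi(\tau)\in D$.}
\end{equation}
Indeed, choose $\delta>0$ with $2e^{2R}\delta<\operatorname{dist}(D',\partial D)$. The points of $D'$ at Euclidean distance at least $\delta$ from $\C\setminus\Omega$ form a compact subset of $\Omega$. Since $\Gamma$ is discrete, this set contains $z_w$ for only finitely many words $w$. For any other $w$ with $z_w\in D'$ there is $\xi\in\C\setminus\Omega$ with $|z_w-\xi|<\delta$. Lemma \ref{Koebe} then gives $|\psi(\tau)-z_w|<2e^{2R}\delta$, which proves (\ref{margin}).

Fix a multiple $N$ of $m$ such that (\ref{margin}) holds whenever $|w|\ge N$. Call a component of $D\cap\Omega$ \textit{marked} if it contains a point $z_w$ with $|w|=N$. There are finitely many marked components. There is at least one, since $g^{N/m}(\psi(\tau_0))$ is such a point by (\ref{preimages}).

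We claim that $g$ maps each marked component $C$ into a marked component. Certainly $g(C)$ is a connected subset of $D'\cap\Omega$. Let $z_w\in C$ with $|w|=N$. By (\ref{preimages}), $g(z_w)=z_{uw}$ for a word $u$ of length $m$. Split the word $uw$ at its other end:
$$uw=w'v,\qquad |w'|=N,\quad |v|=m.$$
Then $d(w'\tau_0,uw\tau_0)=d(\tau_0,v\tau_0)\le R$. By (\ref{margin}), applied to $uw$, the geodesic segment from $z_{uw}$ to $z_{w'}$ stays in $D\cap\Omega$. So the component containing $g(C)$ also contains $z_{w'}$, and the claim is proved.

By the pigeonhole principle, $g^k(C)\subset C$ for some marked component $C$ and some $k\ge1$. At each point of the connected open set $\psi^{-1}(C)$, the map $\psi^{-1}g^k\psi$ agrees with one of the finitely many words of length $km$, by (\ref{preimages}). By the identity theorem it agrees with one such word $U$ throughout. Hence
$$\psi(U^n\tau)=g^{kn}(\psi(\tau))\to\hat z\qquad\text{for }\tau\in\psi^{-1}(C).$$

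\noindent{\it Step 2: the word $U$ contains both letters}
\medskip

Let $\tau$ be any point of $\H$, and put $y_n=\psi(U^n\tau)$. Then $y_n\to\hat z$, so for large $n$ we have $y_n\in\Delta$ and $f^{km}(y_{n+1})=y_n$. By Lemma \ref{Koebe},
$$1<|\zeta|^k=\lim_{n\to\infty}\frac{|y_n-\hat z|}{|y_{n+1}-\hat z|}\le e^{2d(\tau,U\tau)}.$$
Thus $\inf_\tau d(\tau,U\tau)>0$, and $U$ is not parabolic. In particular it is not a power of $A$ or of $B$.

By Lemma \ref{tails}(i), the periodic geodesic $\psi(\gamma(U))$ lands at $\hat z$. By Lemma \ref{tails}(ii), whenever a periodic geodesic lands on the orbit of $\hat z$, the landing points of its cycle are precisely the points of this orbit. It remains to bound the number of cycles.

\medskip
\noindent{\it Step 3: the order of the landing geodesics}
\medskip

Take any finite number $c\ge2$ of distinct cycles of geodesics landing on the orbit of $\hat z$. Let $X\subset\R/\Z$ be the set of their angles. For $j\in\Z/m\Z$, let $X_j\subset X$ consist of the angles of those which land at $f^j(\hat z)$. Each $X_j$ meets all $c$ cycles. By (\ref{shift}) and Lemma \ref{tails}, doubling permutes $X$ and carries $X_j$ onto $X_{j+1}$. Call the components of $(\R/\Z)\setminus X_j$ the \textit{gaps} of $X_j$. Then:
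\begin{itemize}
\item[(a)] doubling $X_j\to X_{j+1}$ preserves cyclic order;
\item[(b)] if $l\ne j$, then $X_l$ lies in a single gap of $X_j$.
\end{itemize}

To see this, join a point $o\in\Omega$ to the landing points by arcs, one for each angle in $X$, which lie in $\Omega$ apart from their final points, meet in $\Omega$ only at $o$, and end with tails of the respective geodesics. (Draw them in $\H$ and apply $\psi$.) They leave $o$ anticlockwise in the order of increasing angle. Those which end at $f^j(\hat z)$ cut the sphere into sectors, one for each gap of $X_j$, and so they arrive at $f^j(\hat z)$ \textit{clockwise} in the order of increasing angle. Near this point $f$ is an orientation-preserving homeomorphism taking tails to tails, which gives (a). The union of the arcs ending at $f^l(\hat z)$, with $o$ removed, is connected and so lies in one sector, which gives (b).

\medskip
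\noindent{\it Step 4: counting the cycles}
\medskip

By (a), each gap $(\theta,\theta')$ of $X_j$ has a \textit{successor} $(2\theta,2\theta')$, which is a gap of $X_{j+1}$. Labelling gaps by their initial points, we see that they fall into $c$ cycles, and that each $X_j$ has a gap in every cycle. No gap has length $1/2$, since doubling is injective on $X$. Call a gap \textit{long} if its length exceeds $1/2$. The successor of any other gap is twice as long as that gap. Therefore \textit{a shortest gap in any cycle is the successor of a long gap}.

If $m=1$ there is at most one long gap, so $c\ge2$ is impossible. This proves (i).

For (ii), suppose that $c\ge3$. Let $I$ be a shortest gap of all, and let $I'$ be a shortest gap outside the cycle of $I$. Neither $I$ nor $I'$ contains a point of $X$. For otherwise, by (b), it would contain a whole set $X_l$, and hence all but one of the gaps of $X_l$. As $c\ge3$, these include gaps from two different cycles, whose total length is at least $|I|+|I'|$. This is absurd.

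Now $I$ and $I'$ are the successors of long gaps, of $X_j$ and $X_l$ say. Let $K\supset X_j$ and $K'\supset X_l$ be the complements of these long gaps. They are closed arcs of length less than $1/2$, and doubling maps them onto the complements of $I$ and $I'$. Since $I$ misses $X$, so does its preimage under doubling, and therefore
$$X\subset K\cup(K+\tfrac12).$$
The set $X_l$ is either contained in $K$ or disjoint from it, by (b) if $l\ne j$ and trivially if $l=j$. So it lies in one of the two arcs $K$, $K+\frac12$. This arc has length less than $1/2$ and contains both ends of $K'$, so it contains $K'$. Doubling and taking complements gives $I\subset I'$. Since $I'$ also misses $X$, the same argument gives $I'\subset I$. But $I$ and $I'$ belong to different cycles. This contradiction proves (ii). \qed

\section{The proof of Theorem \ref{Yoccoz}}\label{Yoccoz_proof}

Let $\hat z$ be the fixed point. The $q$ periodic geodesics landing there correspond to the $q$ distinct cyclic permutations of a word $U$ of length $q$. In $PSL(2,\R)$, the element $W=U^{-1}$ is conjugate to $\tau\to\mu\tau$ for some $\mu>1$. We begin by bounding $\mu$.

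\begin{lemma}\label{mult}
$\mu<(\lceil q/p'\rceil+1)^{2p'}$.
\end{lemma}

\begin{proof}
Let $x_0<\dots<x_{q-1}$ be the negative end points of the $q$ axes. By (\ref{shift}), we pass from one to the next in the cycle by applying $\alpha$ on $(-\infty,-1)$ and $\beta$ on $(-1,0)$, and one full circuit composes to $W$. As in Step 3, increasing index corresponds to clockwise order around $\hat z$, so each move changes the index by $-p$ modulo $q$. On these intervals $\alpha(x)>x$ and $\beta(x)<x$. Hence $\alpha$ raises the index by $q-p$ and is applied $p$ times, while $\beta$ lowers it by $p$ and is applied $q-p$ times.

Suppose that $p'=p$, and put $b=\lceil q/p\rceil$. If $\beta$ is applied $k$ times in a row, then $kp<q$, so $k\le b-1$. Thus a cyclic permutation of $W$ is a product of $p$ matrices
$$\alpha\beta^k=\begin{pmatrix}k+1&1\\ k&1\end{pmatrix},\qquad 0\le k\le b-1.$$
Their entries are non-negative and non-decreasing in $k$, so
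$$\mu^{1/2}+\mu^{-1/2}=\operatorname{tr}W\le\operatorname{tr}\big((\alpha\beta^{b-1})^p\big)=t^p+t^{-p},$$
where $t>1$ and $t+t^{-1}=b+1$. Hence $\mu\le t^{2p}<(b+1)^{2p}$. If $p'=q-p$, exchange the roles of $\alpha$ and $\beta$.
\end{proof}

Let $\kappa$ be a Koenigs coordinate at $\hat z$, so that $\kappa(\hat z)=0$ and $\kappa\circ f=\zeta\kappa$. For $0\le j\le q$ let $V_j$ consist of the first $j$ letters of $U$. As $U$ converges to $\hat z$, (\ref{preimages}) shows that for $\tau$ in any compact set and all large $n$,
\begin{equation}\label{linear}
\zeta^j\kappa(\psi(U^n\tau))=\kappa(\psi(V_j^{-1}U^n\tau)).
\end{equation}
By the case $j=q$, the expression
$$h(\tau)=\zeta^{qn}\kappa(\psi(U^n\tau))$$
is independent of $n$ for large $n$. It defines a holomorphic map $h:\H\to\C^*$ with $h\circ W=\zeta^qh$.

This map induces an \textit{embedding} of the annulus $\H/\langle W\rangle$ in the torus $\mathbb T=\C^*/\langle\zeta\rangle$. Indeed, suppose that $h(\tau')=\zeta^jh(\tau)$. After moving $\tau$ by a power of $W$ we may assume that $0\le j<q$. Then (\ref{linear}) gives $U^n\tau'=V_j^{-1}U^n\tau$ for large $n$, and in the limit $x(U)=V_j^{-1}x(U)$. The $q$ end points are distinct, so $j=0$, and then $\tau'=\tau$.

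Next we determine how the annulus winds around $\mathbb T$. The curves $\zeta^jh(\gamma(U))$, $0\le j<q$, are disjoint and run from $0$ to $\infty$. By (\ref{linear}), near $0$ they are the $\kappa$-images of the tails landing at $\hat z$. Number their lifts under $\exp$ from bottom to top as $\ell_n$, $n\in\Z$. Translation by $2\pi i$ sends $\ell_n$ to $\ell_{n+q}$. By the definition of $p$, translation by a suitable logarithm $\lambda$ of $\zeta$ sends $\ell_n$ to $\ell_{n+p}$. Thus
$$L=q\lambda-2\pi ip$$
is the unique logarithm of $\zeta^q$ for which translation preserves each $\ell_n$. As $W$ preserves $\gamma(U)$, any branch of $\log h$ satisfies $\log h(W\tau)=\log h(\tau)+L$.

The torus $\mathbb T=\C/(2\pi i\Z+\lambda\Z)$ has area $2\pi\operatorname{Re}\lambda$. The annulus $\H/\langle W\rangle$ is conformally a flat cylinder, with coordinate $u+iv$, where $u\in\R/(\log\mu)\Z$ and $0<v<\pi$. Let $G$ denote the embedding in these coordinates. The image of each circle $v=\text{constant}$ has length at least $|L|$, so the Cauchy--Schwarz inequality gives
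$$\pi|L|^2\le\int_0^\pi\Big(\int_0^{\log\mu}|G'|\,du\Big)^2dv\le\log\mu\iint|G'|^2\,du\,dv\le 2\pi\log\mu\,\operatorname{Re}\lambda .$$
Dividing by $\pi q^2$ and applying Lemma \ref{mult}, we obtain
$$\left|\lambda-\frac{2\pi ip}{q}\right|^2\le\frac{2\log\mu}{q^2}\operatorname{Re}\lambda<2r_{p/q}\operatorname{Re}\lambda .$$
This says that $\lambda$ lies in the disc of radius $r_{p/q}$ centred at $r_{p/q}+2\pi ip/q$. Finally $r_{p/q}\le 2p'/q$, since $\log(q+1)\le q$, so this disc is contained in the strip $0<\operatorname{Im}\lambda<2\pi$. \qed

\begin{thebibliography}{BLyu}

\bibitem[BLyu]{BLyu} A. M. Benini and M. Lyubich, \textit{Repelling periodic points and landing of rays for post-singularly bounded exponential maps}, Ann. Inst. Fourier 64 (2014); arXiv:1208.0147.

\bibitem[BL1]{BL1} S. Bullett and L. Lomonaco, \textit{Mating quadratic maps with the modular group II}, Invent. Math. 220 (2020); arXiv:1611.05257.

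\bibitem[BL2]{BL2} S. Bullett and L. Lomonaco, \textit{Dynamics of modular matings}, Adv. Math. 410 (2022); arXiv:1707.04764.

\bibitem[BP]{BP} S. Bullett and C. Penrose, \textit{Mating quadratic maps with the modular group}, Invent. Math. 115 (1994), 483--511.

\bibitem[EL]{EL} A. Eremenko and G. Levin, \textit{Periodic points of polynomials}, Ukrainian Math. J. 41 (1989).

\bibitem[H]{H} J. H. Hubbard, \textit{Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz}, in Topological Methods in Modern Mathematics, Publish or Perish, 1993, 467--511.

\bibitem[K]{K} J. Kiwi, \textit{Wandering orbit portraits}, Trans. Amer. Math. Soc. 354 (2002), 1473--1485.

\bibitem[MB]{MB} H. Mihaljevi\'c-Brandt, \textit{A landing theorem for dynamic rays of geometrically finite entire functions}, J. London Math. Soc. 81 (2010); arXiv:0707.4135.

\bibitem[M]{M} J. Milnor, \textit{Periodic orbits, externals rays and the Mandelbrot set: an expository account}, Ast\'erisque 261 (2000); arXiv:math/9905169.

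\bibitem[Pe]{Pe} C. L. Petersen, \textit{On the Pommerenke--Levin--Yoccoz inequality}, Ergodic Theory Dynam. Systems 13 (1993), 785--806.

\bibitem[Po]{Po} Ch. Pommerenke, \textit{On conformal mapping and iteration of rational functions}, Complex Variables Theory Appl. 5 (1986), 117--126.

\bibitem[Pr]{Pr} F. Przytycki, \textit{Accessibility of typical points for invariant measures of positive Lyapunov exponents for iterations of holomorphic maps}, Fund. Math. 144 (1994); arXiv:math/9303209.

\bibitem[SZ]{SZ} D. Schleicher and J. Zimmer, \textit{Periodic points and dynamic rays of exponential maps}, Ann. Acad. Sci. Fenn. Math. 28 (2003), 327--354.

\end{thebibliography}

\end{document}
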